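\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title[Independent gaps for the stochastic Bessel operator]{Independent gaps in the spectrum of the stochastic Bessel operator at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumaz and Magaldi showed that the logarithmically rescaled spectrum of the stochastic Bessel operator has a limit as $\beta\to0$. They conjectured that, for $a\ge0$, this limit has independent exponential gaps with rates $j(j+a)/2$. We prove the conjecture for all $a>-1$ and measure its accuracy in total variation. After an explicit recentering, the error for a fixed number $K\geq 2$ of eigenvalues is exactly of order $\beta^2$. The error tends to zero if and only if $K=o(\beta^{-4/5})$, and we compute its limit at this threshold. We also prove their conjectures on the Poisson limit for large $a$ and on the probability that a reflected Brownian motion with drift hits an affine line.
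\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{$(\beta,a)$-Laguerre ensembles}
For $\beta>0$ and $a>-1$, the $(\beta,a)$-Laguerre ensemble is the random vector $0<\gl^{(n)}_1<\dots<\gl^{(n)}_n$ with density proportional to
\begin{equation}\label{laguerre}
\prod_{i<l}(\gl_l-\gl_i)^\beta\prod_{i=1}^n\gl_i^{\frac\beta2(a+1)-1}e^{-\frac\beta2\gl_i}.
\end{equation}
It describes a log-gas on the half-line at inverse temperature $\beta$ and, for $\beta=1,2,4$ and integer $a$, the spectrum of a Wishart matrix. We study the particles closest to the hard edge at $0$ when $\beta$ is small.

\subsection*{The stochastic Bessel operator}
Let $b$ be a standard Brownian motion, and set
\[
\fs(x)=\int_0^xe^{ay+\frac2{\sqrt\beta}b(y)}dy,\qquad \fm(dx)=\frac{e^{-x}}{\fs'(x)}\,dx .
\]
The stochastic Bessel operator (SBO) is $-\frac{d}{d\fm}\frac d{d\fs}$, realized on $L^2(\R_+,\fm)$ as the inverse of the integral operator with kernel $\fs(x\wedge y)$. Ram\'irez and Rider \cite[Theorem 1]{RR09} proved that its spectrum is a sequence $0<\Lambda_1<\Lambda_2<\cdots$ and that, for all $\beta>0$, $a>-1$ and $K\geq1$,
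\begin{equation}\label{RR}
(n\gl_k^{(n)})_{k\le K}\Longrightarrow(\Lambda_k)_{k\le K}\qquad\text{as }n\to\infty .
\end{equation}
Rates of convergence in $n$ at fixed $\beta$ are studied in \cite{FT,Kwak}.

\subsection*{Convergence in the high-temperature limit}
In the bulk and at the soft edge, the limit $\beta\to0$ produces Poisson statistics \cite{AD,DL}. The hard edge behaves differently. Magaldi \cite{Mag}, for $a>0$, and Dumaz and Magaldi \cite[Theorems 1 and 2]{DM} showed that the points $\beta\ln(1/\Lambda_k)$ converge to a non-Poissonian process, which they describe through reflected Brownian motions.

Let $(g_j)_{j\geq1}$ be independent exponential variables with rates $r_j$, where
\[
r_j:=\frac{j(j+a)}2,\qquad\text{and let}\qquad \hat\mu^{(n)}_k:=\sum_{j=k}^ng_j\quad(k\le n\le\infty).
\]
It is observed in \cite{DM} that $\hat\mu^{(n)}$ is the limit of $(\beta\ln(1/\gl_k^{(n)}))_k$ for fixed $n$. Conjecture 1.4 there states that, for $a\ge0$, the limit for the SBO is $\hat\mu^{(\infty)}$. The evidence given is the law of the first point when $a=0$, and the exponential order of the tail of each point. Our first result proves the conjecture.

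\begin{theorem}[Independent gaps]\label{thm:limit}
Let $a>-1$. As $\beta\to0$,
\[
\big(\beta\ln(1/\Lambda_k)\big)_{k\ge1}\Longrightarrow\big(\hat\mu_k^{(\infty)}\big)_{k\ge1},
\]
in the sense of finite-dimensional distributions and as point processes on $(0,\infty]$ with the vague topology. The points $\beta\ln(1/(n\gl_k^{(n)}))$ have the same limit when $\beta\to0$ and $n\to\infty$ at arbitrary relative speeds.
\end{theorem}

\subsection*{Optimal rate and optimal range}
In this normalization the main error is a deterministic shift, which we now remove. Let $\gamma$ be Euler's constant and $\psi=\Gamma'/\Gamma$. Define
\[
\mu_k^{(n)}:=-\beta\ln\big(\omega_n\gl_k^{(n)}\big),\quad \omega_n:=\tfrac\beta2e^{2\gamma+\psi(1+n\beta/2)},\qquad
\mu_k^{(\infty)}:=-\beta\ln\big(\tfrac14e^{2\gamma}\beta^2\Lambda_k\big).
\]
By \eqref{RR}, $\mu^{(n)}\Rightarrow\mu^{(\infty)}$ as $n\to\infty$. Let $\Delta_{\beta,n}(K)$ be the total variation distance between the laws of $(\mu_k^{(n)})_{k\le K}$ and $(\hat\mu_k^{(n)})_{k\le K}$. Throughout, $\beta\le1$, and $c,C$ are positive constants that depend only on $a$ and may change from line to line.

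\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $a>-1$. For all finite $K$ and all $n$ with $1\le K\le n\le\infty$,
\[
\Delta_{\beta,n}(K)\le CK^3(\beta^2+n^{-2}).
\]
Conversely, $\Delta_{\beta,\infty}(K)\ge c\beta^2$ for $K\ge2$. Moreover, for $1\le k\le c/\beta$,
\begin{equation}\label{meanexp}
\Big|\E\big[\beta\ln(1/\Lambda_k)\big]-\sum_{j\ge k}\frac1{r_j}-2\beta\Big(\ln\frac\beta2+\gamma\Big)\Big|\le C\beta^2k .
\end{equation}
\end{theorem}

The next theorem determines how many eigenvalues are described by independent gaps. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $a>-1$. If $\beta\to0$ and $K\beta^{4/5}\to t\in[0,\infty]$, then
\[
\Delta_{\beta,\infty}(K)\longrightarrow2\Phi\Big(\frac{\pi^2}{6\sqrt5}\,t^{5/2}\Big)-1 .
\]
In particular, $\Delta_{\beta,\infty}(K)\to0$ if and only if $K=o(\beta^{-4/5})$.
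\end{theorem}

We do not determine the exact order of $\Delta_{\beta,\infty}(K)$ when $1\ll K\ll\beta^{-4/5}$.

\subsection*{Comments and further results}
The counting function $x\mapsto\#\{k:\hat\mu_k^{(\infty)}>x\}$ is the pure death process with rates $r_j$ started from infinity. This is the number of lines of descent in Kingman's coalescent with mutation parameter $a+1$ \cite{Tav}.

Our proofs use no result of \cite{DM}, and our statements concern the limit of the eigenvalues, not its description by diffusions. In that description the noise changes sign between the two phases \cite[Section 2.1]{DM}. The sign is irrelevant at a single level, but it should be kept when several levels are coupled.

\subsubsection*{The range $a\in(-1,0)$}
In this range, \cite[Proposition 1.6]{DM} gives the tail exponents $k(k+|a|)/2$, and \cite[Remark 1.5]{DM} concludes that the limits in $n$ and $\beta$ do not commute. By Theorem \ref{thm:limit}, they do. The difference comes from the boundary condition at infinity. For $a<0$, the operator in \eqref{RR} has a Neumann condition there, and its eigenvalues are counted by the zeros of the Riccati diffusion \cite[Theorem 3]{RR17}. The explosions counted in \cite{DM} correspond to the Dirichlet condition, that is, to the Green kernel
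\begin{equation}\label{dirichlet}
\fs(x\wedge y)\big(1-\fs(x\vee y)/\fs(\infty)\big).
\end{equation}
Our theorems cover this operator too, thanks to an exact symmetry.

\begin{proposition}[Dirichlet condition at infinity]\label{prop:dir}
Let $a\in(-1,0)$ and $\beta>0$. The operator with Green kernel \eqref{dirichlet} is unitarily equivalent to an SBO with parameters $(\beta,|a|)$, and its eigenvalues are counted by the explosions of the Riccati diffusion.
\end{proposition}

Hence, for every $a>-1$, the eigenvalue limit studied in \cite{DM} has independent exponential gaps with rates $j(j+|a|)/2$.

\subsubsection*{Tails and large $a$ limit}
Part (i) below sharpens the logarithmic asymptotics of \cite[Proposition 1.6]{DM}. Part (ii) proves \cite[Conjecture 1.2]{DM} for the limit of the eigenvalues.

\begin{corollary}\label{cor}
(i) For $a>-1$ and $k\ge1$, we have $\P(\hat\mu_k^{(\infty)}>x)\sim\binom{2k+a}ke^{-r_kx}$ as $x\to\infty$.

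(ii) As $a\to\infty$, the points $\frac a2\hat\mu_k^{(\infty)}-\ln a$ converge in law to the points of a Poisson process on $\R$ with intensity $e^{-x}dx$, listed in decreasing order.
\end{corollary}

\subsubsection*{Hitting an affine line}
The following formula is the second part of \cite[Conjecture 1.4]{DM}, extended to negative $a$. The case $a=0$ is due to Salminen and Yor \cite{SY}.

\begin{proposition}\label{prop:hit}
Let $q,\mu>0$ and $a>-1$. Let $R$ be a Brownian motion with drift $-aq$, started from $0$ and reflected at $0$. Then
\[
\P(\exists t\ge0:R_t\ge\mu+qt)=\sum_{j\ge1}(-1)^{j-1}\Big[\binom{j+a}j+\binom{j+a-1}{j-1}\Big]e^{-2q\mu j(j+a)} .
\]
\end{proposition}

\section{Strategy of proof}

We prove estimates on \eqref{laguerre} that are uniform in $n$, and then apply \eqref{RR}. Unless stated otherwise, $n$ is finite and we omit the superscript $(n)$.

\subsection{The density of the gaps}
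Let $G_j:=\mu_j-\mu_{j+1}$ and $S_{il}:=\mu_i-\mu_l$, so that $\gl_i/\gl_l=e^{-S_{il}/\beta}$. Put
\[
\phi(x):=-\ln(1-e^{-x}),\qquad h(x):=-\phi'(x)=\frac1{e^x-1},\qquad
H_m:=\beta\sum_{i\le m}\Big(\frac{\gl_i}2+\sum_{l>i}\phi(S_{il}/\beta)\Big).
\]
Write $(\gl_l-\gl_i)^\beta=\gl_l^\beta(1-\gl_i/\gl_l)^\beta$ in \eqref{laguerre}, and note that $r_l-r_{l-1}=l-1+\frac{a+1}2$. It follows that $(G_1,\dots,G_{n-1},\mu_n)$ has a density on $(0,\infty)^{n-1}\times\R$ proportional to
\begin{equation}\label{gapdensity}
\exp\Big(-\sum_{j<n}r_jG_j-r_n\mu_n-H_n\Big).
\end{equation}
Dropping $H_n$ and restricting to $\mu_n>0$ gives the fixed-$n$ limit of \cite{DM}. We shall use that $H_n$ is convex and is decreasing in each gap. Its derivative defines the \emph{force} across the $j$-th gap,
\[
F_j:=-\partial_{G_j}H_n=\sum_{i\le j}\Big(\frac{\gl_i}2+\sum_{l>j}h(S_{il}/\beta)\Big)\ge0 .
\]
Given the other coordinates, the density of $G_j$ vanishes at $0$, is $O(e^{-r_jx})$ at infinity, and has logarithmic derivative $F_j-r_j$. Integrating by parts, we get
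\begin{equation}\label{ibp}
\E\big[r_jv(G_j)-v'(G_j)\big]=\E\big[F_jv(G_j)\big]
\end{equation}
for $v\in C^1[0,\infty)$ such that $|v(x)|+|v'(x)|=O(e^{\tau x})$ for some $\tau<r_j$. This holds conditionally on the other coordinates, so $v$ may depend on them.

Let $\cF_j:=\sigma(\mu_{j+1},\dots,\mu_n)$. Monotonicity gives the following coupling.

\begin{lemma}[Coupling]\label{lem:coupling}
One can realize $G_j=g_j+D_j$ with $D_j\ge0$, in such a way that $(g_1,\dots,g_j)$ is independent of $\cF_j$ for each $j<n$. Moreover,
\begin{equation}\label{chain}
\dtv\big((G_1,\dots,G_{k-1},\mu_k),(g_1,\dots,g_{k-1},\mu_k)\big)\le\sum_{j<k}r_j\E D_j .
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{gapdensity} over $G_1,\dots,G_{j-1}$. Given $\cF_j$, the density of $G_j$ is then $r_je^{-r_jx}f(x)$ with $f$ non-decreasing. This is the convolution of the law of $g_j$ with the probability measure $e^{-r_jy}df(y)$, where $df$ has mass $f(0+)$ at $0$. Sample $\mu_n$ and the $g_j$ independently. Then, for $j=n-1,\dots,1$, sample $D_j$ from this measure with fresh randomness.

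For $y\ge0$ we have $\dtv(g_j+y,g_j)\le r_jy$. The conditional law of $G_j$ is therefore within $r_j\E[D_j|\cF_j]$ of the law of $g_j$. Replacing the conditional laws one at a time gives \eqref{chain}.
\end{proof}

\subsection{Log-concavity}
The density \eqref{gapdensity} is log-concave. We use four standard facts.
\begin{itemize}
\item[(L1)] Affine images and weak limits of log-concave laws are log-concave \cite{Bor}.
\item[(L2)] If a real variable $X$ has a log-concave law and $\P(|X|>s)\le1/4$, then $\|X\|_p\le C_ps$ for all $p\geq1$. In particular, $\|X\|_p\le C_p\|X\|_1$. This is Borell's lemma \cite{Bor}.
\item[(L3)] A log-concave density with variance $\sigma^2$ is bounded by $1/\sigma$ \cite[Lemma 5.5]{LV}.
\item[(L4)] Log-concave densities that converge weakly to a density converge in total variation \cite[Proposition 2]{CS}.
\end{itemize}

In Section \ref{sec:control} we show that $\E D_j=O(\beta^2)$, and we locate the particles by means of Selberg's integral. Section \ref{sec:rate} proves Theorems \ref{thm:limit} and \ref{thm:rate}. In Section \ref{sec:threshold} we show that, at the scale $j\asymp\beta^{-4/5}$, the force $F_j$ acts as the constant $\frac{\pi^2}6\beta^2r_j^2$; this gives Theorem \ref{thm:threshold}. Section \ref{sec:further} contains the remaining proofs.

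\section{Control of the gaps and of the positions}\label{sec:control}

In this section we compare the first particles with the sums $\hat\mu_k$. Set
\[
M:=\min\big(\lfloor1/\beta\rfloor,\lfloor(n-1)/2\rfloor\big),\qquad N:=2M<n,\qquad L:=\lfloor M^{4/5}\rfloor .
\]
We assume that $M$ exceeds a large constant depending on $a$. Then $M^{-2}\asymp\beta^2+n^{-2}$.

\subsection{The gaps}
We isolate two parts of the force:
\[
A_j:=\sum_{\substack{i\le j<l\le N\\ l-i>100}}h(S_{il}/\beta),\qquad
B_j:=\sum_{i\le j}\Big(\frac{\gl_i}2+\sum_{l>N}h(S_{il}/\beta)\Big).
\]
There remain at most $5050$ terms, each bounded by $h(G_j/\beta)$. Thus
\begin{equation}\label{split}
F_j\le Ch(G_j/\beta)+A_j+B_j .
\end{equation}

\begin{lemma}[Size of the force]\label{lem:force}
For $1\le j\le M/102$,
\[
\|A_j\|_4\le C\beta^2r_j^2,\qquad \|B_j\|_4\le C\beta^{-2}(\beta j)^{10}\le C\beta^2r_j^2 .
\]
\end{lemma}

\begin{proof}
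Let $J:=2j+100\le M$ and $\rho:=\beta r_j$. Consider a pair $i<l\le J$ with $m:=l-i\ge100$. By Lemma \ref{lem:coupling}, $S_{il}\ge\Sigma_m/r_J$, where $\Sigma_m$ is a sum of $m$ independent standard exponential variables. We have $\E\Sigma_m^{-80}\le(5/m)^{80}$, $r_J\le Cr_j$, and $h(x)\le p!\,x^{-p}$ for every integer $p\geq1$. Taking $p=1,3,10$ gives
\begin{equation}\label{pairs}
\|h(S_{il}/\beta)\|_8\le C\min\Big(\frac\rho m,\frac{\rho^3}{m^3}\Big),\qquad \|h(S_{jJ}/\beta)\|_8\le C(\beta j)^{10}.
\end{equation}
At most $m$ pairs $i\le j<l$ satisfy $l-i=m$. So the terms of $A_j$ with $l\le J$ have total norm at most $C\sum_m\min(\rho,\rho^3/m^2)\le C\rho^2$. There are at most $jN\le2\beta^{-2}$ other terms, each bounded by $h(S_{jJ}/\beta)$. Their total norm is at most $C\beta^{-2}(\beta j)^{10}$, which is at most $C\beta^2r_j^2$ because $\beta j\le1$.

To bound $B_j$, introduce
\[
T:=\sum_{i\le N}\gl_i\Big(\frac12+\sum_{l>N}\frac1{\gl_l}\Big)\le F_N .
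\]
Given the other coordinates, $T$ is a multiple of $e^{-G_N/\beta}$. Applying \eqref{ibp} to $v=T^p$ gives $\E T^{p+1}\le(r_N+p/\beta)\E T^p$ for $p\ge0$. Hence $\|T\|_8\le C\beta^{-2}$.

Let $z:=\gl_j/\gl_J$. For $i\le j$ and $l>N$, we have $h(S_{il}/\beta)\le(1-z)^{-1}\gl_i/\gl_l$. Since $N-J\ge j$, we also have $\sum_{i\le j}\gl_i\le z\sum_{i\le N}\gl_i$. Therefore $B_j\le\frac z{1-z}T=h(S_{jJ}/\beta)T$. We conclude by \eqref{pairs} and H\"older's inequality.
\end{proof}

\begin{proposition}[Excess of a gap]\label{prop:gap}
There is $c_0=c_0(a)\in(0,1/102]$ such that $\E D_j\le C\beta^2$ for $1\le j\le c_0M$. In particular, $\|G_j\|_4\le C/r_j$.
\end{proposition}

\begin{proof}
Taking $v(x)=x$ in \eqref{ibp} gives $r_j\E D_j=\E[G_jF_j]$. Since $xh(x)\le e^{-x/2}$,
\[
\E[G_jh(G_j/\beta)]\le\beta\,\E e^{-g_j/(2\beta)}\le2\beta^2r_j .
\]
By (L2), $\|G_j\|_4\le C(1/r_j+\E D_j)<\infty$. So \eqref{split} and Lemma \ref{lem:force} yield
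\[
r_j\E D_j\le C\beta^2r_j+C\beta^2r_j^2\,\E D_j .
\]
If $c_0$ is small, the last term is at most half of the left-hand side.
\end{proof}

\subsection{The positions}
The gaps do not determine the position of the configuration. We obtain it from an exact identity, based on the classical fact that sending $m$ particles to the origin changes $a$ into $a+2m$. For $\tau<r_k$, let
\[
\Pi_k(\tau):=\E e^{\tau\hat\mu_k}=\prod_{j=k}^n\frac{r_j}{r_j-\tau}.
\]

\begin{lemma}[An exact moment]\label{lem:selberg}
For $1\le m<n$,
\[
\E\,e^{r_m\mu_{m+1}+H_m}=\kappa_m\Pi_{m+1}(r_m),\qquad\text{where }|\ln\kappa_m|\le C\beta^2m^3 .
\]
\end{lemma}

\begin{proof}
Let $\theta=\beta/2$ and $y_i=\theta\gl_i$. By the Laguerre form of Selberg's integral \cite[Chapter 4]{For}, the weight $\prod_{i<l}(y_l-y_i)^\beta\prod_i y_i^{\theta(a+1)-1}e^{-y_i}$ has total mass
\[
Z_{n,a}=\prod_{j=1}^n\frac{\Gamma(1+\theta(a+j))\,\Gamma(1+\theta j)}{\beta r_j\,\Gamma(1+\theta)}
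\]
on ordered configurations. Multiplied by $e^{H_m}$, it becomes $\prod_{i\le m}y_i^{\beta(r_i-r_{i-1})-1}$ times the weight of $(y_{m+1},\dots,y_n)$ with parameters $(n-m,a+2m)$. Integrating over $y_1<\dots<y_m<y_{m+1}$ gives
\[
\E\big[y_{m+1}^{-\beta r_m}e^{H_m}\big]=\frac{Z_{n-m,a+2m}}{Z_{n,a}\prod_{j\le m}\beta r_j}.
\]
The rates associated with $a+2m$ are the numbers $r_j-r_m$, $j>m$. With $\ell(x):=\ln\Gamma(1+x)$, the identity therefore holds with
\begin{align*}
\ln\kappa_m={}&\sum_{i=1}^m\big[\ell(\theta(n+a+i))-\ell(\theta(n-m+i))\big]-\beta r_m\psi(1+n\theta)\\
&+m\ell(\theta)-\sum_{j=1}^{2m}\ell(\theta(a+j))-2\gamma\beta r_m .
\end{align*}
Expand $\ell$ around $n\theta$ in the first line and around $0$ in the second. Since $\ell'(x)=\psi(1+x)$ and $\psi(1)=-\gamma$, the terms of order zero and one cancel in each line. Since $0\le\ell''\le\pi^2/6$ on $\R_+$, the remainder is $O(\beta^2m^3)$.
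\end{proof}

\begin{lemma}[Exponential moments]\label{lem:laplace}
We have
\begin{align}
\E e^{r_m\mu_k}&\le e^{C\beta^2m^3}\,\Pi_k(r_m)&&\text{for }1\le m<k\le n,\label{upper}\\
\E e^{r_1\mu_k}&\ge(1-C\beta^2k)\,\Pi_k(r_1)&&\text{for }2\le k\le L.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
We have $\mu_{m+1}\ge\mu_k+\sum_{m<j<k}g_j$, with independent summands. As $H_m\ge0$, Lemma \ref{lem:selberg} gives \eqref{upper}.

For \eqref{lower}, let $\P^*$ be the probability with density proportional to $e^{r_1\mu_2+H_1}$. Then
\[
\E e^{r_1\mu_k}=\kappa_1\Pi_2(r_1)\,\E^*e^{-r_1S_{2k}-H_1}.
\]
By \eqref{gapdensity}, under $\P^*$ the vector $(\gl_2,\dots,\gl_n)$ is a Laguerre ensemble with parameters $(n-1,a+2)$, and $G_1$ is an independent exponential variable with rate $r_1$. The rates of this ensemble are $r_j-r_1$. Applying Lemma \ref{lem:coupling} and Proposition \ref{prop:gap} to it, we get
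\[
\E^*e^{-r_1S_{2k}}\ge\prod_{j=2}^{k-1}\frac{r_j-r_1}{r_j}-C\beta^2k=\frac{\Pi_k(r_1)}{\Pi_2(r_1)}-C\beta^2k .
\]
Next we integrate $H_1$ over $G_1$, whose density is at most $r_1$. Using $\int_y^\infty\phi\le2e^{-y}$, we find
\[
\E^*H_1\le2r_1\beta^2\,\E^*\Big[1+\frac{\gl_2}2+\sum_{l\ge3}\frac{\gl_2}{\gl_l}\Big]\le2r_1\beta^2(1+\E^*F^*).
\]
Here $F^*$ is the force across the first gap of $(\gl_2,\dots,\gl_n)$. Taking $v=1$ in \eqref{ibp} gives $\E^*F^*=r_2-r_1$. Finally, $e^{-r_1S_{2k}-H_1}\ge e^{-r_1S_{2k}}-H_1$, $\Pi_2(r_1)\le C$ and $\Pi_k(r_1)\geq1$. This proves \eqref{lower}.
\end{proof}

Let $\bar\mu_k:=\E\hat\mu_k=\sum_{j=k}^n1/r_j$ and $X_k:=\mu_k-\bar\mu_k$. Since $-\ln(1-x)\le x+\frac{x^2}{2(1-x)}$ on $[0,1)$, the bound \eqref{upper} implies
\begin{equation}\label{subgauss}
\ln\E e^{r_mX_k}\le C\beta^2m^3+\frac{r_m^2}{2(1-r_m/r_k)}\sum_{j\ge k}r_j^{-2}\qquad(1\le m<k\le n).
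\end{equation}

\begin{proposition}[Location of the particles]\label{prop:rigid}
We have $\|X_k\|_4\le Ck^{-3/2}$ for $k\le L$, and $\|X_k\|_4\le C(L^{-3/2}+\beta^2k)$ for $L\le k\le c_0M$.
\end{proposition}

\begin{proof}
First let $k_0\le k\le L$, where $k_0$ is a large constant. Take $m=\lfloor k^{3/4}\rfloor$. Then $r_m\asymp k^{3/2}$, $r_m\le r_k/2$ and $\beta^2m^3\le1$, so \eqref{subgauss} gives $\E e^{r_mX_k}\le C$. By convexity,
\[
\E(e^{r_1X_k}-1)_+\le\frac{r_1}{r_m}\E e^{r_mX_k}\le Ck^{-3/2}.
\]
On the other hand, \eqref{lower} and Jensen's inequality give $\E(e^{r_1X_k}-1)\ge-C\beta^2k\ge-Ck^{-3/2}$. Hence $\E|e^{r_1X_k}-1|\le Ck^{-3/2}$, and so $\E\min(|X_k|,1)\le Ck^{-3/2}$. If $k_0$ is large enough, Markov's inequality and (L2) give the claim.

For the other values of $k$, compare with $X_{k_0}$ or $X_L$ using
\begin{equation}\label{increments}
X_k-X_{k'}=\sum_{k\le j<k'}(g_j-1/r_j)+\sum_{k\le j<k'}D_j\qquad(k<k').
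\end{equation}
The first sum has variance at most $Ck^{-3}$, and the second has mean at most $C\beta^2k'$. This bounds $\|X_k\|_1$, and (L2) completes the proof.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

The coupling alone locates the first particles up to an error of order $M^{-6/5}$. To reach $M^{-2}$, we replace the gaps by exponential variables one at a time, as in Lindeberg's method. The first-order errors are cancelled by subtracting a multiple of $e^{r_1x}$, whose expectation is known from Lemma \ref{lem:laplace}.

\subsection{Smooth test functions}

\begin{proposition}\label{prop:smooth}
For $5\le k\le L$ and $u\in C^2(\R)$,
\[
|\E u(\mu_k)-\E u(\hat\mu_k)|\le CM^{-2}\big(k\|u'\|_\infty+\|u''\|_\infty\big).
\]
\end{proposition}

\begin{proof}
Assume that $U:=\|u'\|_\infty+\|u''\|_\infty$ is finite. Write $u(x)=w(x)+\alpha e^{r_1x}$, with $\alpha$ chosen so that $\E w'(\hat\mu_k)=0$. Then $|\alpha|\le\|u'\|_\infty/r_1$. By Lemma \ref{lem:laplace}, the term $\alpha e^{r_1x}$ contributes at most $C\beta^2k\|u'\|_\infty$. It remains to treat $w$.

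Since $r_4\ge4r_1$, the bound \eqref{upper} shows that $e^{r_1\mu_j}$ is bounded in $L^4$ for $j\ge5$. The same is true of $e^{r_1\hat\mu_j}$. For $k\le j\le L$, define
\[
w_j(x):=\E\,w(x+g_k+\dots+g_{j-1}).
\]
We have $|w_j''(x)|\le CU(1+e^{r_1x})$ and $\E w_j'(\hat\mu_j)=0$. Since $\|\hat\mu_j-\bar\mu_j\|_4\le Cj^{-3/2}$, it follows that
\begin{equation}\label{wprime}
|w_j'(x)|=\big|\E[w_j'(x)-w_j'(\hat\mu_j)]\big|\le CU(1+e^{r_1x})\big(|x-\bar\mu_j|+j^{-3/2}\big).
\end{equation}
By \eqref{wprime} and Proposition \ref{prop:rigid}, both $\E w_L(\mu_L)$ and $\E w_L(\hat\mu_L)=\E w(\hat\mu_k)$ are within $CUL^{-3}\le CUM^{-2}$ of $w_L(\bar\mu_L)$.

We now compare $\E w_L(\mu_L)$ with $\E w_k(\mu_k)=\E w(\mu_k)$. Let $k\le j<L$. From $w_{j+1}(x)=\E w_j(x+g_j)$ we get $w_{j+1}'=r_j(w_{j+1}-w_j)$. Apply \eqref{ibp} to $v(x)=w_{j+1}(\mu_{j+1}+x)-w_{j+1}(\mu_{j+1})$. With \eqref{wprime}, this gives
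\[
\big|\E w_j(\mu_j)-\E w_{j+1}(\mu_{j+1})\big|=\frac{|\E[F_jv(G_j)]|}{r_j}\le\frac{CU}{r_j}\,\E[F_jG_jW_j],
\]
where $W_j:=(1+e^{r_1\mu_j})(|X_{j+1}|+G_j+j^{-3/2})$.

We bound the last expectation using \eqref{split}. Propositions \ref{prop:gap} and \ref{prop:rigid} give $\|W_j\|_2\le Cj^{-3/2}$. By Lemma \ref{lem:force} and H\"older's inequality,
\[
\E[(A_j+B_j)G_jW_j]\le C\beta^2r_j\,j^{-3/2}.
\]
Since $xh(x)\le e^{-x/2}$ and we may assume $8\beta r_1\le1$, we also have
\[
h(G_j/\beta)G_jW_j\le C\beta e^{-g_j/(4\beta)}\,(1+e^{r_1\mu_{j+1}})\big(|X_{j+1}|+\beta+j^{-3/2}\big).
\]
As $g_j$ is independent of $\cF_j$, the right-hand side has expectation at most $C\beta^2r_j(\beta+j^{-3/2})$. Summing over $j$, we obtain
\[
|\E w(\mu_k)-\E w_L(\mu_L)|\le CU\beta^2(\beta L+1)\le CUM^{-2}.\qedhere
\]
\end{proof}

Taking $u(x)=x$ and $k=5$, and then using \eqref{increments}, we get
\begin{equation}\label{mean}
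|\E X_k|\le CM^{-2}k\qquad(1\le k\le c_0M).
\end{equation}

\subsection{Proof of Theorem \ref{thm:rate}}
\emph{Upper bound.} Let $n$ be finite. We may assume that $M$ is large and that $K\le M^{2/3}$, as the bound is trivial otherwise. Then $k:=5K\le L$. For a Borel set $\mathcal B\subset\R^K$, put
\[
u(x):=\P\big((g_1,\dots,g_{K-1},\,x+g_K+\dots+g_{k-1})\in\mathcal B\big).
\]
By \eqref{chain} and Proposition \ref{prop:gap},
\[
\big|\P\big((G_1,\dots,G_{K-1},\mu_K)\in\mathcal B\big)-\E u(\mu_k)\big|\le C\beta^2K^3,
\]
while $\E u(\hat\mu_k)=\P((g_1,\dots,g_{K-1},\hat\mu_K)\in\mathcal B)$.

Split $g_K+\dots+g_{k-1}$ into two blocks of $2K$ terms. Each block has an absolutely continuous log-concave density $p$ with variance at least $cK^{-3}$. By (L3), $\|p'\|_1=2\|p\|_\infty\le CK^{3/2}$. So $u$ is $C^2$, with $\|u'\|_\infty\le CK^{3/2}$ and $\|u''\|_\infty\le CK^3$. Proposition \ref{prop:smooth} now gives $\Delta_{\beta,n}(K)\le CK^3M^{-2}$.

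The case $n=\infty$ follows from \eqref{RR}, because total variation is lower semicontinuous under weak convergence. Likewise, \eqref{meanexp} follows from \eqref{mean}, with uniform integrability provided by Proposition \ref{prop:rigid}.

\emph{Lower bound.} By \eqref{gapdensity}, the density of $G_1$ relative to the law of $g_1$ is $(1-e^{-x/\beta})^\beta$ times a non-decreasing function. Let $I=(-\infty,\beta)$, $I'=[2\beta,3\beta]$ and $\vartheta=(1-e^{-1})/(1-e^{-2})<1$. Then
\[
\frac{\P(G_1\in I)}{\P(g_1\in I)}\le\vartheta^\beta\,\frac{\P(G_1\in I')}{\P(g_1\in I')}.
\]
This persists for $n=\infty$, since $I$ is open and $I'$ is closed. Both denominators are at least $c\beta$. For $K\ge2$, the distance $\Delta=\Delta_{\beta,\infty}(K)$ therefore satisfies $1-C\Delta/\beta\le\vartheta^\beta(1+C\Delta/\beta)$. Hence $\Delta\ge c\beta^2$. \qed

\subsection{Proof of Theorem \ref{thm:limit}}
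Since $e^{\psi(1+x)}\asymp1+x$ on $\R_+$, we have $c\beta^2\le\omega_n/n\le C$. So the points in Theorem \ref{thm:limit} differ from the $\mu_k^{(n)}$ by a deterministic shift of size $O(\beta\ln(2/\beta))$, uniformly in $n\le\infty$. Theorem \ref{thm:rate} then gives the convergence of finite-dimensional distributions. The points are ordered and $\hat\mu_k^{(\infty)}\to0$ as $k\to\infty$. Hence, for each $x>0$, the number of points above $x$ is tight, and the point processes converge. \qed

\section{The threshold $\beta^{-4/5}$}\label{sec:threshold}

In this section we prove Theorem \ref{thm:threshold}. All limits are taken as $\beta\to0$. We set
\[
\zeta:=\pi^2/6,\qquad\delta:=\zeta\beta^2,\qquad\tilde r_j:=r_j-\delta r_j^2,
\]
and we let $\tilde g_j$ be exponential variables with rates $\tilde r_j$, independent of each other and of the ensemble.

\subsection{Corrected rates}

\begin{proposition}\label{prop:product}
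Suppose that $k\beta^{4/5}\to s\in(0,\infty)$. Uniformly in $3/\beta\le n\le\infty$,
\[
\dtv\big((G_1,\dots,G_{k-1},\mu_k),(\tilde g_1,\dots,\tilde g_{k-1},\mu_k)\big)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
By lower semicontinuity, it suffices to treat an arbitrary finite $n=n(\beta)\ge3/\beta$. Then $M=\lfloor1/\beta\rfloor$. In this proof, constants may depend on $s$.

\emph{Step 1: the force concentrates.} We claim that, if $j\asymp\beta^{-4/5}$,
\begin{equation}\label{lln}
A_j/(\delta r_j^2)\longrightarrow1\quad\text{in probability}.
\end{equation}
Here $\rho=\beta r_j\asymp\beta^{-3/5}$, so $1\ll\rho\ll j$, and $\delta r_j^2=\zeta\rho^2$. Fix $\eta\in(0,1)$. By \eqref{pairs} and the argument that follows it, the pairs with $m=l-i\notin[\eta\rho,\rho/\eta]$ contribute at most $C\eta\rho^2+o(\rho^2)$ to $\E A_j$.

For each $m\in[\eta\rho,\rho/\eta]$ there are exactly $m$ pairs. For such a pair,
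\[
S_{il}/\beta=\sum_{i\le p<l}g_p/\beta+\sum_{i\le p<l}D_p/\beta .
\]
The rates involved are $r_j(1+o(1))$, so the first sum is $m/\rho+o(1)$ in probability. The second has mean at most $C\beta m=o(1)$. Both statements are uniform over the pairs. With the $L^8$ bound in \eqref{pairs}, they give $\E|h(S_{il}/\beta)-h(m/\rho)|\to0$ uniformly. The sum over these pairs, divided by $\rho^2$, thus converges in $L^1$ to $\int_\eta^{1/\eta}xh(x)dx$. Since $\int_0^\infty xh(x)dx=\zeta$, this proves \eqref{lln}.

\emph{Step 2: removing the nearest and farthest interactions.} Given $\cF_{k-1}$, the density of $(G_j)_{j<k}$ is proportional to $\exp(-\sum_{j<k}r_jG_j-H_{k-1})$. Write $H_{k-1}=H'+R$, where
\[
H':=\beta\sum_{i<k}\ \sum_{i+100<l\le N}\phi(S_{il}/\beta).
\]
Let $\P'$ agree with $\P$ on $\cF_{k-1}$, and have the conditional density above with $H'$ in place of $H_{k-1}$. As $H'$ is non-increasing in each gap, Lemma \ref{lem:coupling} holds under $\P'$. So does the bound on $\|A_j\|_4$, whose proof used only $G_p\ge g_p$.

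We have $d\P/d\P'=e^{-R}/\E'[e^{-R}|\cF_{k-1}]\ge e^{-R}$, and hence $\dtv(\P,\P')\le\E'R$. Since $\phi\le h$,
\[
R\le100\beta\sum_{i<k}\phi(g_i/\beta)+\beta k\Big(\frac{\gl_k}2+\sum_{l>N}h(S_{kl}/\beta)\Big).
\]
The last bracket is $\cF_{k-1}$-measurable, and under $\P$ it is at most $B_k$. Using $\phi(x)\le Cx^{-1/4}$ and Lemma \ref{lem:force}, we get
\[
\E'R\le C\beta k(\beta r_k)^{1/4}+C\beta^{-2}(\beta k)^{11}=O(\beta^{1/20}).
\]
Thus $\dtv(\P,\P')\to0$. In particular, \eqref{lln} also holds under $\P'$.

\emph{Step 3: comparison with the product law.} Let $Q$ be the law of $(\tilde g_j)_{j<k}$. Let $f$ be the density with respect to $Q$ of the conditional law of $(G_j)_{j<k}$ under $\P'$. Then $\partial_j\ln f=A_j-\delta r_j^2$. The Poincar\'e inequality for products of exponential laws \cite{BL} states that
\[
\operatorname{Var}_Q(v)\le4\sum_j\tilde r_j^{-2}\,\E_Q(\partial_jv)^2 .
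\]
We apply it to $v=\sqrt f$, and use $\dtv(fQ,Q)^2\le1-(\E_Q\sqrt f)^2=\operatorname{Var}_Q(\sqrt f)$. This gives
\[
\E'\big[\dtv(fQ,Q)^2\big]\le C\sum_{j<k}\delta^2r_j^2\;\E'\Big(\frac{A_j}{\delta r_j^2}-1\Big)^2 .
\]
The ratios $A_j/(\delta r_j^2)$ are bounded in $L^4(\P')$, and $\sum_{j\le\eta k}\delta^2r_j^2\le C\eta^5$ for $\eta\in(0,1]$. By \eqref{lln}, the expectations tend to $0$ uniformly in $\eta k\le j<k$. So the sum tends to $0$.
\end{proof}

\subsection{Fluctuations of one eigenvalue}
From now on $n=\infty$. Proposition \ref{prop:rigid} and the bounds \eqref{subgauss} and \eqref{mean} remain valid with $M=\lfloor1/\beta\rfloor$, by \eqref{RR}, Fatou's lemma and uniform integrability. Let $\eps:=\beta^{6/5}$ and $V(t):=4/(3t^3)$.

\begin{proposition}\label{prop:clt}
If $k\beta^{4/5}\to t\in(0,\infty)$, then the law of $X_k/\eps$ converges to $\cN(-\zeta t,V(t))$ in total variation.
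\end{proposition}

\begin{proof}
By (L1) and (L4), it suffices to prove weak convergence. For integers $s\ge1$, let $k_s:=\lfloor s\beta^{-4/5}\rfloor$. By Proposition \ref{prop:rigid}, $X_k/\eps$ is bounded in $L^4$ whenever $k\asymp\beta^{-4/5}$. From any sequence $\beta\to0$ we may therefore extract a subsequence along which $X_{k_s}/\eps+\zeta s\Rightarrow Y_s$ for every $s$.

Consider any $t\in(0,s)$ and any $k$ with $k\beta^{4/5}\to t$. For $j<k_s$ we have $1/\tilde r_j-1/r_j=\delta(1+o(1))$. Proposition \ref{prop:product} at $k_s$ and the central limit theorem give
\begin{equation}\label{decomp}
X_k/\eps\Longrightarrow-\zeta t+\cN\big(0,V(t)-V(s)\big)+Y_s,
\end{equation}
with independent summands. We show that $Y_s$ is negligible for large $s$.

First, \eqref{mean} and \eqref{decomp} give $|\E Y_s-\zeta t|\le Ct$. As $t$ is arbitrarily small, $\E Y_s=0$.

Next, fix $\tau>0$ and choose $m$ with $r_m\eps\to\tau$. Then $m\asymp\beta^{-3/5}$, so $\beta^2m^3\to0$ and $r_m/r_k\to0$. By \eqref{subgauss}, $\limsup\E e^{r_mX_k}\le e^{\tau^2V(t)/2}$. Fatou's lemma and \eqref{decomp} yield $\E e^{\tau Y_s}\le e^{\tau\zeta t+\tau^2V(s)/2}$. Letting $t\to0$ and choosing $\tau=V(s)^{-1/2}$, we obtain
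\[
\E|Y_s|=2\E(Y_s)_+\le2\sqrt{eV(s)}\xrightarrow[s\to\infty]{}0 .
\]
For fixed $t$, the limit law in \eqref{decomp} does not depend on $s$. Letting $s\to\infty$ identifies it as $\cN(-\zeta t,V(t))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
Since $\Delta_{\beta,\infty}(K)$ is non-decreasing in $K$, we may assume $0<t<\infty$. We use the coordinates $(G_1,\dots,G_{K-1},X_K/\eps)$. By Propositions \ref{prop:product} and \ref{prop:clt}, the law of $(\mu_k)_{k\le K}$ is then within $o(1)$ in total variation of
\[
P_1:=\bigotimes_{j<K}\operatorname{Exp}(\tilde r_j)\otimes\cN(-\zeta t,V(t)).
\]
By the central limit theorem and (L4), the law of $(\hat\mu_k)_{k\le K}$ is within $o(1)$ of
\[
P_0:=\bigotimes_{j<K}\operatorname{Exp}(r_j)\otimes\cN(0,V(t)).
\]
Under $P_0$, the contribution of the gaps to $Z:=\ln(dP_1/dP_0)$ is
\[
\sum_{j<K}\big(\ln(1-\delta r_j)+\delta r_j^2g_j\big)\Longrightarrow\cN(-\sigma_1^2/2,\sigma_1^2),\qquad\sigma_1^2=\lim\sum_{j<K}\delta^2r_j^2=\frac{\zeta^2t^5}{20}.
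\]
The last coordinate contributes an independent $\cN(-\sigma_2^2/2,\sigma_2^2)$ variable, where $\sigma_2^2=\zeta^2t^2/V(t)=\frac34\zeta^2t^5$. So $Z\Rightarrow\cN(-\sigma^2/2,\sigma^2)$ with $\sigma^2=\frac45\zeta^2t^5$. Finally,
\[
\dtv(P_0,P_1)=\E_{P_0}(1-e^Z)_+\longrightarrow2\Phi(\sigma/2)-1,
\]
and $\sigma/2=\zeta t^{5/2}/\sqrt5$. \qed

\section{Proofs of the further results}\label{sec:further}

\subsection{Proof of Proposition \ref{prop:dir}}
We use the opposite drift theorem of Matsumoto and Yor \cite{MY}. It states that, if $B$ is a Brownian motion with drift $-\nu<0$ and $I_t=\int_0^te^{2B_y}dy$, then $B_t-\ln(1-I_t/I_\infty)$ is a Brownian motion with drift $\nu$.

Let $\chi:=1-\fs/\fs(\infty)$, $\tilde\fs:=\fs/\chi$ and $\tilde\fm:=\chi^2\fm$. Then $\tilde\fs'=\fs'/\chi^2$ and $\tilde\fm(dx)=e^{-x}dx/\tilde\fs'(x)$. Apply the theorem to $B_t=\frac12\ln\fs'(\beta t)$, for which $\nu=|a|\beta/2$. It shows that $\ln\tilde\fs'(x)=|a|x+\frac2{\sqrt\beta}\tilde b(x)$ for a standard Brownian motion $\tilde b$. So $(\tilde\fs,\tilde\fm)$ defines an SBO with parameter $|a|$.

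The kernel \eqref{dirichlet} equals $\chi(x)\chi(y)\tilde\fs(x\wedge y)$. Hence the unitary map $f\mapsto f/\chi$ from $L^2(\fm)$ to $L^2(\tilde\fm)$ conjugates the two operators.

Finally, the explosions of the Riccati diffusion are the positive zeros of a non-zero solution of $-\frac d{d\fm}\frac d{d\fs}f=\gl f$ with $f(0)=0$. The function $f/\chi$ has the same zeros and solves the corresponding equation for $(\tilde\fs,\tilde\fm)$. For a non-negative parameter, these zeros count the eigenvalues below $\gl$ \cite[Theorem 3 and Corollary 5]{RR17}. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) Condition on $\hat\mu_{k+1}$. By monotone convergence, as $x\to\infty$,
\[
e^{r_kx}\P(\hat\mu_k>x)=\E\,e^{r_k\min(x,\hat\mu_{k+1})}\longrightarrow\prod_{j>k}\frac{j(j+a)}{(j-k)(j+k+a)}=\binom{2k+a}k .
\]

(ii) Write $g_j=\xi_j/r_j$, with standard exponential variables $\xi_j$ that do not depend on $a$. Then $\frac a2g_j=\xi_j(\frac1j-\frac1{j+a})$, and $\sum_{j\ge1}(\frac1j-\frac1{j+a})=\psi(1+a)+\gamma$. Hence, in $L^2$ as $a\to\infty$,
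\[
\frac a2\hat\mu_k-\ln a\longrightarrow\sum_{j\ge k}\frac{\xi_j-1}j+\gamma-\sum_{j<k}\frac1j=\lim_{p\to\infty}\Big(\sum_{j=k}^p\frac{\xi_j}j-\ln p\Big).
\]
By R\'enyi's representation, $(\sum_{j=k}^p\xi_j/j)_{k\le p}$ is the decreasing rearrangement of $p$ independent standard exponential variables. After subtracting $\ln p$, it converges to the Poisson process with intensity $e^{-x}dx$. \qed

\subsection{Proof of Proposition \ref{prop:hit}}
We build a space-time harmonic function as an alternating sum of exponentials. This is the compensation method; see \cite{Fra} for its use with a Brownian motion killed on two lines. For $y\ge\mu$ and $0\le x\le y$, let
\[
u(x,y):=\sum_{j\ge1}(-1)^{j-1}e^{-2qj(j+a)y}\Big[\binom{j+a-1}{j-1}e^{2q(j+a)x}+\binom{j+a}je^{-2qjx}\Big].
\]
The coefficients grow at most polynomially. So the series and its derivatives converge uniformly, $u$ is bounded, and $u\to0$ as $y-x\to\infty$. We check three properties.
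\begin{itemize}
\item Each exponential solves $\frac12u_{xx}-aq\,u_x+q\,u_y=0$.
\item We have $u_x(0,y)=0$, because $(j+a)\binom{j+a-1}{j-1}=j\binom{j+a}j$.
\item With $z_j:=\binom{j+a}je^{-2qj(j+a+1)y}$, we have $u(y,y)=\sum_{j\ge1}(-1)^{j-1}(z_{j-1}+z_j)=z_0=1$.
\end{itemize}
By It\^o's formula, $u(R_t,\mu+qt)$, stopped when $R$ hits the line, is a bounded martingale. Its limit is $1$ if the line is hit. Otherwise its limit is $0$, since $R_t/t\to\max(-aq,0)<q$. The hitting probability is therefore $u(0,\mu)$. \qed

\end{document}
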